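\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsfonts,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The Bogomolov equality along a nef class]{Semi-stable Higgs bundles and the Bogomolov equality along a nef class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a nef class of numerical dimension $\nu<n$ on an $n$-dimensional compact K\"ahler manifold $(M,\omega)$. We characterize the semi-stable Higgs bundles which attain equality in the Bogomolov inequality with respect to $\alpha^{\nu}\omega^{n-\nu-2}$. They are approximately projectively flat along $\alpha$, and they stay semi-stable on every subvariety on which $\alpha^{\nu}$ does not vanish. When the Higgs field is zero, they are exactly the bundles whose normalized tautological class is nef relative to $\alpha$. The class $\alpha$ need not come from a fibration. We also prove a criterion of Demailly--P\u{a}un type relative to $\alpha$, and apply the results to arbitrary isotropic nef classes on hyperk\"ahler manifolds.
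\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$. A Higgs sheaf $(\mathcal{E},\phi)$ consists of a coherent sheaf $\mathcal{E}$ and a holomorphic map $\phi:\mathcal{E}\to\mathcal{E}\otimes\Omega^{1}_{M}$ with $\phi\wedge\phi=0$. If $\mathcal{E}$ is torsion-free of rank $r$, its discriminant is
\begin{equation}
\Delta(\mathcal{E})=2r\,c_{2}(\mathcal{E})-(r-1)\,c_{1}(\mathcal{E})^{2}.
\end{equation}
The inequality $\Delta(\mathcal{E})\cdot\omega^{n-2}\geq0$ goes back to Bogomolov \cite{Bo}. Simpson \cite{Si} proved it for stable Higgs bundles. Li, Zhang and Zhang \cite{LZZ} proved it for semi-stable reflexive Higgs sheaves, by constructing approximate Hermitian-Einstein structures.

Many applications rest on the case of equality. A semi-stable Higgs bundle with $\Delta\cdot\omega^{n-2}=0$ is an iterated extension of Higgs bundles whose Hitchin-Simpson connections are projectively flat (Simpson \cite{Si2}; see Nie and Zhang \cite{NZ} for the K\"ahler case). Hence it stays semi-stable under every pull-back. If $\phi=0$, it becomes nef after normalizing its first Chern class, and its normalized Chern classes vanish (\cite{Mi,DPS,BH}).

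The inequality persists when K\"ahler classes are replaced by nef classes (\cite{Mi,La}), and for nef and big classes the case of equality has been studied by Jinnouchi \cite{Ji}. Here we consider nef classes of volume zero. If such a class is the pull-back of a K\"ahler class by a fibration, one can apply Simpson's theorem on a general fibre. In general there is no fibration and nothing to restrict to. This happens for irrational isotropic classes on hyperk\"ahler manifolds, for eigenclasses of automorphisms of positive entropy, and for nef line bundles which are not abundant. We show that the numerical content of Simpson's theorem holds nevertheless, as if the fibres existed.

Throughout the paper $\alpha\in H^{1,1}(M,\mathbb{R})$ is a nef class with $\alpha^{n}=0$. We write
\begin{equation}
\nu=\max\{k:\alpha^{k}\neq0\},\qquad m=n-\nu\geq1,\qquad \Theta=\alpha^{\nu}.
\end{equation}
A holomorphic map $f:Y\to M$ from a compact connected K\"ahler manifold is called {\it horizontal} if $f^{\ast}\Theta\neq0$. In this case we put $e(Y)=\dim Y-\nu$, and we usually omit $f^{\ast}$ in front of cohomology classes. An irreducible analytic subset is horizontal if its resolution is. An analytic subset is {\it vertical} if none of its components is horizontal. For a fibration, the vertical subsets are those which do not dominate the base.

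For a class $\gamma$ of bidegree $(n-1,n-1)$, put $\mu_{\gamma}(\mathcal{E})=c_{1}(\mathcal{E})\cdot\gamma/\rank\,\mathcal{E}$. A torsion-free Higgs sheaf is {\it $\gamma$-semi-stable} if $\mu_{\gamma}(\mathcal{S})\leq\mu_{\gamma}(\mathcal{E})$ for all nonzero $\phi$-invariant subsheaves $\mathcal{S}$. If $m\geq2$, every $\Theta\omega^{m-1}$-semi-stable Higgs sheaf satisfies
\begin{equation}\label{Bog}
\Delta(\mathcal{E})\cdot\Theta\,\omega^{m-2}\geq0 .
\end{equation}
This is a standard consequence of \cite{LZZ}, see Lemma \ref{lem:langer}. For a Hermitian metric $H$ on a Higgs bundle $(E,\phi)$, let $F_{H,\phi}$ be the curvature of the Hitchin-Simpson connection $D_{H}+\phi+\phi^{\ast H}$, and let $F^{\perp}_{H,\phi}$ be its trace-free part. Our first theorem describes equality in (\ref{Bog}).

\begin{theorem}\label{thm1}
For a Higgs bundle $(E,\phi)$ on $M$, the following conditions are equivalent.
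\begin{enumerate}
\item $(E,\phi)$ is $\Theta\omega^{m-1}$-semi-stable, and either $m=1$ or $\Delta(E)\cdot\Theta\,\omega^{m-2}=0$.
\item There are numbers $N_{j}\to\infty$, K\"ahler forms $\beta_{j}\geq\frac12\omega$ in the classes $\omega+N_{j}\alpha$, and Hermitian metrics $H_{j}$ on $E$, such that
\[
N_{j}^{-\nu}\int_{M}|F^{\perp}_{H_{j},\phi}|^{2}_{H_{j},\beta_{j}}\,\beta_{j}^{n}\longrightarrow0 .
\]
\item $\Delta(E)\cdot\Theta=0$ in $H^{2\nu+4}(M,\mathbb{R})$. Moreover, for every horizontal $f:Y\to M$ with $e=e(Y)\geq1$ and every K\"ahler class $\kappa$ on $Y$, the Higgs bundle $f^{\ast}(E,\phi)$ is $\Theta\kappa^{e-1}$-semi-stable.
\end{enumerate}
\end{theorem}

The volume of $\beta_{j}$ has order $N_{j}^{\nu}$, so (2) says that the mean square of the curvature tends to zero. In (3) there is no genericity or positivity assumption on $f(Y)$.

To state the relative form of nefness, we say that a real $(1,1)$-class $\eta$ is {\it nef over $\alpha$} if for every $\delta>0$ there is $N\geq0$ such that $\eta+\delta\omega+N\alpha$ contains a K\"ahler current with analytic singularities along a vertical set. This does not depend on $\omega$, and it makes sense on any horizontal manifold. Let $\pi:\PP(E)\to M$ be the bundle of one-dimensional quotients of a bundle $E$ of rank $r$, and put
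\[
\xi=c_{1}(\mathcal{O}_{\PP(E)}(1))-\tfrac1r\,\pi^{\ast}c_{1}(E).
\]

\begin{theorem}\label{thm2}
Let $(E,\phi)$ be a Higgs bundle of rank $r$ on $M$.
\begin{enumerate}
\item Suppose the conditions of Theorem \ref{thm1} hold. Let $f:Y\to M$ be horizontal, and let $Q\neq0$ be a locally free Higgs quotient of $f^{\ast}(E,\phi)$. Then $c_{1}(Q)/\rank\,Q-f^{\ast}c_{1}(E)/r$ is nef over $\alpha$.
\item If $\phi=0$, the conditions of Theorem \ref{thm1} hold if and only if $\xi$ is nef over $\alpha$. In this case
\begin{equation}\label{chern}
\ch(E)\cdot\Theta=r\,e^{c_{1}(E)/r}\cdot\Theta\qquad\text{in }H^{\ast}(M,\mathbb{R}).
\end{equation}
\end{enumerate}
\end{theorem}

For $\alpha=0$ there are no nonempty vertical sets, and we recover the classical statements above. The passage from Theorem \ref{thm1} to Theorem \ref{thm2} uses the following criterion, which for $\alpha=0$ is a form of the theorem of Demailly and P\u{a}un \cite{DP}.

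\begin{theorem}\label{thm3}
A class $\eta\in H^{1,1}(M,\mathbb{R})$ is nef over $\alpha$ if and only if
\begin{equation}\label{crit}
f^{\ast}\eta\cdot\Theta\,\kappa^{e(Y)-1}\geq0
\end{equation}
for every horizontal $f:Y\to M$ with $e(Y)\geq1$ and every K\"ahler class $\kappa$ on $Y$.
\end{theorem}

We give two applications. The first is a restriction theorem for all curves and currents on which $\alpha$ is small. When $m=1$, its only hypothesis is semi-stability.

\begin{corollary}\label{cor1}
Let $E$ be a vector bundle such that $(E,0)$ satisfies the conditions of Theorem \ref{thm1}.
\begin{enumerate}
\item For every $\delta>0$ there are $N\geq0$ and a vertical set $V\subset M$ with the following property. For every map $g:C\to M$ from a compact Riemann surface with $g(C)\not\subset V$,
\[
\mu_{\min}(g^{\ast}E)\geq\mu(g^{\ast}E)-\delta\,\omega\cdot C-N\,\alpha\cdot C .
\]
\item If $T$ is a positive $\partial\bar\partial$-closed current of bidimension $(1,1)$ on $\PP(E)$ with $\alpha\cdot T=0$, and $T$ has no mass on vertical sets, then $\xi\cdot T\geq0$.
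\end{enumerate}
\end{corollary}

The set $V$ cannot be omitted. On a product of two curves, let $\alpha$ be the class of a fibre, and let $E$ be the kernel of a surjection from $\mathcal{O}^{\oplus2}$ onto a line bundle of positive degree on one fibre. Then $E$ is $\alpha$-semi-stable, but it is unstable on that fibre.

For the second application, let $M$ be an irreducible hyperk\"ahler manifold of dimension $2k$ with Beauville-Bogomolov form $q$. Following O'Grady \cite{OG}, a bundle $E$ on $M$ is {\it modular} if the function $\eta\mapsto\Delta(E)\cdot\eta^{2k-2}$ on $H^{2}(M,\mathbb{R})$ is a constant multiple of $q(\eta)^{k-1}$.

\begin{corollary}\label{cor2}
\begin{enumerate}
\item Suppose $c_{1}(M)=0$ and $m\geq2$. Then $c_{2}(M)\cdot\Theta\,\omega^{m-2}=0$ if and only if the tautological class of $\Omega^{1}_{M}$ is nef over $\alpha$. In this case $c_{j}(M)\cdot\Theta=0$ for all $j\geq1$.
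\item Let $M$ be an irreducible hyperk\"ahler manifold, and let $\alpha\neq0$ be any nef class with $q(\alpha)=0$. Let $E$ be a modular bundle which is semi-stable with respect to $\omega+N\alpha$ for arbitrarily large $N$, for example $E=T_{M}$. Then all conclusions of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor1} hold for $(E,0)$.
\end{enumerate}
\end{corollary}

When $\alpha$ comes from a Lagrangian fibration, O'Grady \cite{OG} showed that a modular bundle is semi-homogeneous on any smooth fibre on which it is stable. Part (2) is a counterpart for classes which need not be rational. Pseudoeffectivity of twists of $\Omega^{1}_{M}$ on hyperk\"ahler manifolds was studied by Anella and H\"oring \cite{AH}.

Two parts of Simpson's theorem are not extended here. We do not construct an exact flat connection, and in general there are no leaves on which it could live. We also treat equality only for locally free sheaves: we do not prove that the singular set of a reflexive sheaf attaining equality is vertical.

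Let us describe the proofs. The equivalence of (1) and (2) in Theorem \ref{thm1} comes from the Chern-Weil formula in an adiabatic limit, a device familiar from \cite{DS}. In the classical case one next passes to a flat limit by Uhlenbeck compactness. The metrics $\beta_{j}$ have no controlled geometry, so this step is not available, and we replace it by a cohomological argument. We deform twice to the normal cone of the graph of $f$. The second deformation kills the normal components of the Higgs field along the exceptional divisor. A destabilizing quotient on this divisor then gives an elementary modification of $E^{\otimes k}$ which is still a Higgs sheaf, and which has negative discriminant for large $k$. This contradicts a relative Bogomolov inequality. Elementary modifications are used in the spirit of Langton \cite{Lt} and of Bogomolov's restriction theorem \cite{Bo2}, and the relative inequality is modelled on Moriwaki's \cite{Mo}. For Theorem \ref{thm3}, we adapt the orthogonality argument of Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP} to a volume relative to $\alpha$. This uses the transcendental Morse inequality, proved in Tosatti's recent preprint \cite{To} and earlier, for projective manifolds, by Witt Nystr\"om \cite{WN}. Theorem \ref{thm1} is independent of these two papers.

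Section 2 collects the basic inequalities. Section 3 contains the curvature estimates, and Section 4 completes the proof of Theorem \ref{thm1}. Theorem \ref{thm3} is proved in Section 5. Theorem \ref{thm2} and the corollaries are proved in Section 6.

\section{Preliminaries and basic inequalities}

All manifolds are compact, connected and K\"ahler. A modification is a finite composition of blow-ups with smooth centers. We use the same letter for a closed form and for its class.

Let $f:Y\to M$ have image in an irreducible analytic set $W$, and let $\tilde{W}\to W$ be a resolution. A resolution of a suitable component of $Y\times_{W}\tilde{W}$ maps onto $Y$. If $f(Y)=W$, it can be chosen to map onto $\tilde{W}$ as well. A surjective map of compact K\"ahler manifolds is injective on real cohomology. It follows that $f$ is horizontal if and only if $f(Y)$ is, and that analytic subsets of vertical sets are vertical. Also, $D\cdot\Theta=0$ in cohomology for every vertical divisor $D$.

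In the rest of this section $Y$ is horizontal, $d=\dim Y$ and $e=e(Y)\geq1$. We have $\alpha\cdot\Theta=0$, and $\Theta\kappa^{e}>0$ for every K\"ahler class $\kappa$. A pseudoeffective class has nonnegative intersection with a product of nef classes. Hence, if $\eta+c\alpha$ is pseudoeffective for some $c\in\mathbb{R}$, then
\begin{equation}\label{mono}
\eta\cdot A_{1}\cdots A_{e-1}\,\Theta\geq0\qquad\text{for all nef classes }A_{i}.
\end{equation}
We use the mixed Hodge index inequality (see \cite{DN}). If $P$ is a product of $d-2$ nef classes, $A$ is nef and $D$ is any real $(1,1)$-class, then
\begin{equation}\label{hodge}
(D^{2}\cdot P)(A^{2}\cdot P)\leq(D\cdot A\cdot P)^{2}.
\end{equation}
In particular, for nef $A$ and $B$ the sequence $A^{e-j}B^{j}\Theta$ is log-concave in $j$, and
\begin{equation}\label{KT}
A^{e-j}B^{j}\Theta\geq(A^{e}\Theta)^{1-j/e}(B^{e}\Theta)^{j/e}.
\end{equation}

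For a torsion-free Higgs sheaf $\mathcal{G}$ on $Y$, define
\[
s_{\gamma}(\mathcal{G})=\sup_{\mathcal{S}}\big(\mu_{\gamma}(\mathcal{S})-\mu_{\gamma}(\mathcal{G})\big)\geq0,
\]
where $\mathcal{S}$ runs over the nonzero invariant subsheaves. This function is sublinear in $\gamma$, and it vanishes exactly when $\mathcal{G}$ is $\gamma$-semi-stable. It is finite when $\gamma$ is a product of nef classes. Indeed, after a modification we may regard $\mathcal{S}$ as a subsheaf of a fixed Hermitian bundle $V$. The map $\det\mathcal{S}\to\wedge^{\rank\,\mathcal{S}}V$ then shows that $C\kappa-c_{1}(\mathcal{S})$ is pseudoeffective, with $C$ independent of $\mathcal{S}$.

Fix a K\"ahler class $\kappa$, and put $\beta_{N}=\kappa+N\alpha$ and $\gamma=\Theta\kappa^{e-1}$. Expanding powers of $\beta_{N}$, we obtain, as $N\to\infty$,
\begin{equation}\label{expand}
\begin{split}
\beta_{N}^{d}&=\tbinom{d}{\nu}N^{\nu}\,\Theta\kappa^{e}+O(N^{\nu-1}),\\
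s_{\beta_{N}^{d-1}}(\mathcal{G})&\leq\tbinom{d-1}{\nu}N^{\nu}s_{\gamma}(\mathcal{G})+O(N^{\nu-1}),\\
\Delta(\mathcal{G})\cdot\beta_{N}^{d-2}&=\tbinom{d-2}{\nu}N^{\nu}\,\Delta(\mathcal{G})\cdot\Theta\kappa^{e-2}+O(N^{\nu-1}).
\end{split}
\end{equation}
The first term in the last line is absent when $e=1$.

The next lemma is a version of Langer's inequality \cite{La}. It contains (\ref{Bog}).

\begin{lemma}\label{lem:langer}
Suppose $e\geq2$. For every torsion-free Higgs sheaf $\mathcal{G}$ of rank $r$ and every K\"ahler class $\kappa$,
\begin{equation}\label{langer}
\Delta(\mathcal{G})\cdot\Theta\kappa^{e-2}\geq-C\,\frac{s_{\Theta\kappa^{e-1}}(\mathcal{G})^{2}}{\Theta\kappa^{e}},
\end{equation}
where $C$ depends only on $r$, $d$ and $\nu$.
\end{lemma}

{\bf Proof. }Let $\beta$ be a K\"ahler class and put $s=s_{\beta^{d-1}}(\mathcal{G})$. Let $\mathcal{G}_{i}$ be the Harder-Narasimhan quotients of the Higgs sheaf $\mathcal{G}$ with respect to $\beta$, with ranks $r_{i}$. By Theorem 1.1 of \cite{LZZ}, a semi-stable reflexive Higgs sheaf satisfies the Bogomolov inequality. Therefore
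\[
\Delta(\mathcal{G}_{i})\cdot\beta^{d-2}\geq\Delta(\mathcal{G}_{i}^{\ast\ast})\cdot\beta^{d-2}\geq0 .
\]
With $\eta_{ij}=c_{1}(\mathcal{G}_{i})/r_{i}-c_{1}(\mathcal{G}_{j})/r_{j}$, we have
\[
\Delta(\mathcal{G})=\sum_{i}\frac{r}{r_{i}}\Delta(\mathcal{G}_{i})-\sum_{i<j}r_{i}r_{j}\,\eta_{ij}^{2}.
\]
Since $|\eta_{ij}\cdot\beta^{d-1}|\leq rs$, inequality (\ref{hodge}) gives $\Delta(\mathcal{G})\cdot\beta^{d-2}\geq-r^{4}s^{2}/\beta^{d}$. Take $\beta=\beta_{N}$, divide by $N^{\nu}$, and use (\ref{expand}).
\hfill$\Box$

\section{Approximate projectively flat structure}

Let $Y$ be horizontal, with $d=\dim Y$ and $e=e(Y)\geq1$. We call a Higgs bundle $(E,\phi)$ on $Y$ {\it $\alpha$-flat} if there are a K\"ahler form $\kappa$, numbers $N_{j}\to\infty$, K\"ahler forms $\beta_{j}\geq\frac12\kappa$ in the classes $\kappa+N_{j}\alpha$, and Hermitian metrics $H_{j}$, such that
\begin{equation}\label{energy}
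\mathscr{Y}_{j}:=\int_{Y}|F^{\perp}_{H_{j},\phi}|^{2}_{H_{j},\beta_{j}}\,\beta_{j}^{d}=o(N_{j}^{\nu}).
\end{equation}

\begin{proposition}\label{prop:flat}
Let $\kappa$ be a K\"ahler form on $Y$. Suppose that $(E,\phi)$ is $\Theta\kappa^{e-1}$-semi-stable, and that $e=1$ or $\Delta(E)\cdot\Theta\kappa^{e-2}=0$. Then $(E,\phi)$ is $\alpha$-flat, and (\ref{energy}) holds with this $\kappa$.
\end{proposition}

{\bf Proof. }The class $\frac12\kappa+N\alpha$ is K\"ahler, so $\kappa+N\alpha$ contains a K\"ahler form $\beta\geq\frac12\kappa$. Put $s=s_{\beta^{d-1}}(E)$.

We use the approximate critical metrics of Li and Zhang (Proposition 5.11 in \cite{LZ}; for $\phi=0$ see Sibley \cite{Sib}). Their result says that every Higgs bundle on a compact K\"ahler manifold has smooth metrics $H$ for which $\sqrt{-1}\Lambda_{\beta}F_{H,\phi}$ is arbitrarily close in $L^{2}$ to the Harder-Narasimhan endomorphism of $H$. The eigenvalues of this endomorphism are the Harder-Narasimhan slopes multiplied by $2\pi d/\beta^{d}$. We can therefore choose $H$ with
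\[
\int_{Y}|\Lambda_{\beta}F^{\perp}_{H,\phi}|^{2}\,\beta^{d}\leq C\,\frac{s^{2}}{\beta^{d}}+\frac1N,
\]
where $C$ depends only on $r=\rank\,E$ and $d$. The Chern-Weil formula (Proposition 3.4 in \cite{Si}) gives
\[
\int_{Y}\big(|F^{\perp}_{H,\phi}|^{2}-|\Lambda_{\beta}F^{\perp}_{H,\phi}|^{2}\big)\,\beta^{d}=\frac{4\pi^{2}d(d-1)}{r}\,\Delta(E)\cdot\beta^{d-2},
\]
where the right side is zero if $d=1$. By (\ref{expand}) and the hypotheses, both $s$ and $\Delta(E)\cdot\beta^{d-2}$ are $O(N^{\nu-1})$, while $\beta^{d}$ has order $N^{\nu}$. Hence the energy of $H$ is $O(N^{\nu-1})$.
\hfill$\Box$

\begin{proposition}\label{prop:conseq}
Let $(E,\phi)$ be $\alpha$-flat on $Y$.
\begin{enumerate}
\item $\Delta(E)\cdot\Theta=0$ in $H^{\ast}(Y,\mathbb{R})$.
\item $(E,\phi)$ is $\Theta\kappa_{1}\cdots\kappa_{e-1}$-semi-stable for all smooth closed semipositive $(1,1)$-forms $\kappa_{i}$.
\item The tensor powers of $(E,\phi)$ are $\alpha$-flat. So is its pull-back to $Y'\times Y$, for any compact K\"ahler manifold $Y'$.
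\end{enumerate}
\end{proposition}

{\bf Proof. }Write $F_{j}=F^{\perp}_{H_{j},\phi}$. Since $\beta_{j}\geq\frac12\kappa$, the pointwise $\beta_{j}$-norm of any fixed smooth form is bounded independently of $j$.

(1) We may assume $e\geq2$. For a closed smooth form $\psi$ of bidegree $(e-2,e-2)$,
\[
|\Delta(E)\cdot\beta_{j}^{\nu}\cdot\psi|=\frac{r}{4\pi^{2}}\Big|\int_{Y}\tr(F_{j}\wedge F_{j})\wedge\beta_{j}^{\nu}\wedge\psi\Big|\leq C\,\mathscr{Y}_{j}.
\]
Dividing by $N_{j}^{\nu}$, we get $\Delta(E)\cdot\Theta\cdot\psi=0$. The class $\Delta(E)\cdot\Theta$ has type $(\nu+2,\nu+2)$, so it vanishes by Poincar\'e duality.

(2) Put $\psi=\kappa_{1}\wedge\cdots\wedge\kappa_{e-1}$. It suffices to test saturated invariant subsheaves $\mathcal{S}$. After a modification which is an isomorphism over the complement of a set of codimension two, $\mathcal{S}$ becomes an invariant subbundle. Let $p_{j}$ be the $H_{j}$-orthogonal projection onto it. By the Gauss-Codazzi formula, the first Chern form of this subbundle is at most $\frac{\sqrt{-1}}{2\pi}\tr(p_{j}F_{H_{j}})$. By invariance, the form $\sqrt{-1}\,\tr(p_{j}[\phi,\phi^{\ast H_{j}}])$ is semipositive. Consequently
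\[
\begin{split}
\Big(c_{1}(\mathcal{S})-\frac{\rank\,\mathcal{S}}{r}c_{1}(E)\Big)\cdot\beta_{j}^{\nu}\cdot\psi
&\leq\frac{\sqrt{-1}}{2\pi}\int_{Y}\tr(p_{j}F_{j})\wedge\beta_{j}^{\nu}\wedge\psi\\
&\leq C\,\mathscr{Y}_{j}^{1/2}\Big(\int_{Y}\beta_{j}^{d}\Big)^{1/2}=o(N_{j}^{\nu}).
\end{split}
\]
Divide by $N_{j}^{\nu}$ and let $j\to\infty$.

(3) On $E^{\otimes k}$ use the metrics $H_{j}^{\otimes k}$. On $Y'\times Y$ use the pulled back metrics and the product forms $\kappa'+\beta_{j}$, where $\kappa'$ is a fixed K\"ahler form on $Y'$. In both cases the energy is at most a fixed multiple of $\mathscr{Y}_{j}$.
\hfill$\Box$

\section{Restriction to horizontal submanifolds}

We begin with a relative Bogomolov inequality.

\begin{lemma}\label{lem:rel}
Let $Z$ be horizontal with $e=e(Z)\geq2$, and let $V$ be an $\alpha$-flat Higgs bundle on $Z$. Let $\mathcal{Z}\to Z\times\PP^{1}$ be a modification which is an isomorphism over $\PP^{1}\setminus\{0\}$. Let $\mathcal{G}$ be a torsion-free Higgs sheaf on $\mathcal{Z}$ which agrees with the pull-back of $V$ over $\PP^{1}\setminus\{0\}$. Then
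\[
\Delta(\mathcal{G})\cdot\Theta\kappa^{e-1}\geq0
\]
for every K\"ahler class $\kappa$ on $\mathcal{Z}$.
\end{lemma}

{\bf Proof. }We have $e(\mathcal{Z})=e+1$. Let $\tau$ be the class of a fibre of $\mathcal{Z}\to\PP^{1}$, so that $\tau$ is nef and $\tau^{2}=0$. For $t>0$ put $\kappa_{t}=\kappa+t\tau$.

An invariant subsheaf of $\mathcal{G}$ restricts, on a general fibre, to an invariant subsheaf of $V$ of the same rank. By Proposition \ref{prop:conseq}(2), $\mathcal{G}$ is therefore $\tau\Theta\kappa^{e-1}$-semi-stable. Since $\Theta\kappa_{t}^{e}=\Theta\kappa^{e}+et\,\tau\Theta\kappa^{e-1}$, sublinearity gives
\[
s_{\Theta\kappa_{t}^{e}}(\mathcal{G})\leq s_{\Theta\kappa^{e}}(\mathcal{G})<\infty\qquad\text{for all }t>0 .
\]
On the other hand $\Theta\kappa_{t}^{e+1}\to\infty$. Finally,
\[
\Delta(\mathcal{G})\cdot\Theta\kappa_{t}^{e-1}=\Delta(\mathcal{G})\cdot\Theta\kappa^{e-1}+(e-1)t\,\Delta(\mathcal{G})\cdot\tau\Theta\kappa^{e-2}.
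\]
The last term is computed on a general fibre, where it vanishes because $\Delta(V)\cdot\Theta=0$. Apply Lemma \ref{lem:langer} to $\kappa_{t}$ and let $t\to\infty$.
\hfill$\Box$

\begin{proposition}\label{prop:restr}
Let $(E,\phi)$ be an $\alpha$-flat Higgs bundle on a horizontal manifold $Z$. Let $Y\subsetneq Z$ be a horizontal submanifold with $e(Y)\geq1$. Then $(E,\phi)|_{Y}$ is $\Theta\kappa_{Y}^{e(Y)-1}$-semi-stable for every K\"ahler form $\kappa_{Y}$ on $Y$.
\end{proposition}

{\bf Proof. }Put $e=e(Z)\geq2$, and let $c$ be the codimension of $Y$.

\medskip

{\it Step 1. The total space.} Blow up $Y\times\{0\}$ in $Z\times\PP^{1}$. The strict transform of $Y\times\PP^{1}$ meets the exceptional divisor in a copy of $Y$. Blow up this copy as well. Call the resulting manifold $\mathcal{Z}$, with projection $p:\mathcal{Z}\to Z$, and let $i:D\hookrightarrow\mathcal{Z}$ be the last exceptional divisor. The map $p$ restricts to a $\PP^{c}$-bundle $\varpi:D\to Y$. Thus $D$ is horizontal and $e(D)=e$.

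Take local coordinates $(x,z)$ on $Z$ with $Y=\{z=0\}$, and a coordinate $t$ on $\PP^{1}$. Near a dense open subset of $D$ there are coordinates $(x,u,t)$ on $\mathcal{Z}$ in which
\[
D=\{t=0\},\qquad p(x,u,t)=(x,t^{2}u).
\]
The forms $p^{\ast}dz_{b}=2tu_{b}\,dt+t^{2}du_{b}$ vanish at the points of $D$. So if $\phi=\sum_{a}\phi_{a}dx_{a}+\sum_{b}\phi'_{b}dz_{b}$, then
\begin{equation}\label{tangent}
(p^{\ast}\phi)|_{D}=\sum_{a}\phi_{a}(x,0)\,dx_{a}
\end{equation}
on this open set, as a section of $\End(p^{\ast}E)\otimes\Omega^{1}_{\mathcal{Z}}|_{D}$.

\medskip

{\it Step 2. Semi-stability on $D$.} Fix a K\"ahler form $\kappa$ on $\mathcal{Z}$, and let $\mu$ denote the slope on $D$ with respect to $\Theta\kappa^{e-1}$. Let $E_{D}$ be the Higgs bundle $\varpi^{\ast}((E,\phi)|_{Y})$, and let $\mathcal{Q}\neq0$ be a torsion-free Higgs quotient of $E_{D}$. For $k\geq1$ put
\[
G=p^{\ast}E^{\otimes k},\qquad\mathcal{Q}_{k}=\mathcal{Q}^{\otimes k}/\text{torsion},\qquad\mathcal{G}=\ker(G\to i_{\ast}\mathcal{Q}_{k}).
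\]

We claim that the Higgs field of $G$ preserves $\mathcal{G}$. The kernel of $E_{D}\to\mathcal{Q}$ is preserved by each $\phi_{a}(x,0)$. By (\ref{tangent}), the composition
\[
\mathcal{G}\longrightarrow G\otimes\Omega^{1}_{\mathcal{Z}}\longrightarrow i_{\ast}\mathcal{Q}_{k}\otimes\Omega^{1}_{\mathcal{Z}}
\]
therefore vanishes on a dense open subset of $D$. Since $\mathcal{Q}_{k}$ is torsion-free on $D$, it vanishes everywhere. This proves the claim.

Let $R=\rank\,G$ and $\rho=\rank\,\mathcal{Q}_{k}$. The Riemann-Roch theorem for the embedding $i$ gives
\[
\ch_{1}(i_{\ast}\mathcal{Q}_{k})=\rho D,\qquad\ch_{2}(i_{\ast}\mathcal{Q}_{k})=i_{\ast}c_{1}(\mathcal{Q}_{k})-\tfrac{\rho}{2}D^{2}.
\]
Using $\Delta=c_{1}^{2}-2R\,\ch_{2}$, we find
\[
\Delta(\mathcal{G})=\Delta(G)+2R\rho\;i_{\ast}\Big(\frac{c_{1}(\mathcal{Q}_{k})}{\rho}-\frac{c_{1}(G|_{D})}{R}\Big)-\rho(R-\rho)D^{2}.
\]
The sheaf $\mathcal{Q}$ is locally free in codimension one, so $c_{1}(\mathcal{Q}_{k})/\rho=k\,c_{1}(\mathcal{Q})/\rank\,\mathcal{Q}$. By Proposition \ref{prop:conseq}, $E^{\otimes k}$ is $\alpha$-flat and $\Delta(G)\cdot\Theta=0$. Lemma \ref{lem:rel} now gives
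\[
0\leq2R\rho k\,\big(\mu(\mathcal{Q})-\mu(E_{D})\big)-\rho(R-\rho)\,D^{2}\cdot\Theta\kappa^{e-1},
\]
and hence
\[
\mu(\mathcal{Q})-\mu(E_{D})\geq-\frac{|D^{2}\cdot\Theta\kappa^{e-1}|}{2k}.
\]
Letting $k\to\infty$, we see that $E_{D}$ is $\Theta\kappa^{e-1}$-semi-stable.

\medskip

{\it Step 3. Descent to $Y$.} The class $\Delta(E_{D})\cdot\Theta$ is a pull-back of $\Delta(E)\cdot\Theta=0$. So $E_{D}$ is $\alpha$-flat by Proposition \ref{prop:flat}. By Proposition \ref{prop:conseq}(2), it is semi-stable with respect to
\[
\Theta\cdot\varpi^{\ast}\kappa_{Y}^{e(Y)-1}\cdot\kappa^{c}.
\]
The class $\varpi_{\ast}(\kappa^{c})$ is a positive constant, and invariant subsheaves of $E|_{Y}$ pull back to invariant subsheaves of $E_{D}$. The proposition follows from the projection formula.
\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm1}. }Proposition \ref{prop:flat} shows that (1) implies (2), and (3) clearly implies (1). Assume (2). Then $\Delta(E)\cdot\Theta=0$ by Proposition \ref{prop:conseq}(1). Let $f:Y\to M$ be horizontal with $e(Y)\geq1$. By Proposition \ref{prop:conseq}(3), the pull-back of $(E,\phi)$ to $Z=Y\times M$ is $\alpha$-flat. The graph of $f$ is a horizontal submanifold of $Z$ isomorphic to $Y$, and the restriction of this pull-back to it is $f^{\ast}(E,\phi)$. Proposition \ref{prop:restr} gives (3).
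\hfill$\Box$

\section{Nef classes over $\alpha$}

We recall the results used in this section. Let $Y$ be a compact K\"ahler manifold of dimension $d$.

\medskip

(a) {\it The Morse inequality} (Theorem 1.1 in \cite{To}). For nef classes $A$ and $B$,
\[
\vol(A-B)\geq A^{d}-d\,A^{d-1}\cdot B .
\]

(b) {\it Fujita approximation} (\cite{Bou}). A class $\eta$ with $\vol(\eta)>0$ is big. For big $\eta$ and $\epsilon>0$ there is a modification $\sigma$ with $\sigma^{\ast}\eta=A+D$, where $A$ is K\"ahler, $D$ is an effective $\mathbb{R}$-divisor, and $A^{d}\geq\vol(\eta)-\epsilon$.

(c) {\it The reverse Khovanskii-Teissier inequality} (Theorem 5.7 in \cite{LX}). For nef classes $A$, $B$ and $K$,
\[
\tbinom{d}{k}\,(B^{k}\cdot A^{d-k})(A^{k}\cdot K^{d-k})\geq(A^{d})(B^{k}\cdot K^{d-k}).
\]

(d) {\it Regularization} (\cite{De}). For a closed positive $(1,1)$-current $T$ and $c>0$, let $E_{c}(T)$ be the set where the Lelong number of $T$ is at least $c$. It is analytic, by Siu's theorem. Given a K\"ahler form $\kappa$, there is a constant $C_{0}$, depending only on $(Y,\kappa)$, such that the class of $T$ contains a current $T_{c}\geq-C_{0}c\,\kappa$ which is smooth outside $E_{c}(T)$. Moreover, a K\"ahler current is cohomologous to a K\"ahler current with analytic singularities and with no larger Lelong numbers. The potentials of the latter are smooth away from an analytic set, and are locally of the form $a\log\sum|g_{i}|^{2}+O(1)$ with $g_{i}$ holomorphic.

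\medskip

Now let $Y$ be horizontal and put $e=e(Y)$. A class $\eta$ on $Y$ is {\it $\alpha$-big} if $\eta+N\alpha$ is big for some $N\geq0$. If $e=0$, then $\alpha$ is big and every class is $\alpha$-big. Assume $e\geq1$. A {\it decomposition} of $\eta$ is an equality
\begin{equation}\label{dec}
\sigma^{\ast}(\eta+N\alpha)=A+D,
\end{equation}
where $\sigma$ is a modification, $N\geq0$, $A$ is nef and $D$ is an effective $\mathbb{R}$-divisor. Define
\[
w(\eta)=\sup A^{e}\,\Theta
\]
over all decompositions, with $w(\eta)=0$ if there is none. By (b), $w(\eta)>0$ when $\eta$ is $\alpha$-big.

If $K$ is a K\"ahler class with $K-\eta$ nef, then $\sigma^{\ast}(K+N\alpha)-A$ is pseudoeffective. By (\ref{mono}), replacing a factor $A$ by $K$ in a product of nef classes with $\Theta$ can only increase the product. So such products are bounded independently of the decomposition, and in particular $w(\eta)<\infty$. We call a sequence of decompositions {\it maximizing} if $A^{e}\Theta\to w(\eta)$ along it.

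\begin{lemma}\label{lem:morse}
Let $A$ and $B$ be nef classes on $Y$, and put $P=A^{e}\Theta-e\,A^{e-1}B\,\Theta$. Then $w(A-B)\geq P$. If $P>0$, then $A-B$ is $\alpha$-big.
\end{lemma}

{\bf Proof. }We may assume $P>0$. Since $d\binom{d-1}{\nu}=e\binom{d}{\nu}$, inequality (a) gives
\[
\vol(A+N\alpha-B)\geq\tbinom{d}{\nu}N^{\nu}P+O(N^{\nu-1}).
\]
So $A-B$ is $\alpha$-big. By (b), there are decompositions $\sigma_{N}^{\ast}(A-B+N\alpha)=A_{N}+D_{N}$ with
\[
A_{N}^{d}\geq\tbinom{d}{\nu}N^{\nu}(P-o(1)).
\]
Fix a K\"ahler class $\kappa$ on $Y$. The class $\sigma_{N}^{\ast}(A+N\alpha)-A_{N}$ is pseudoeffective, so
\[
A_{N}^{\nu}\kappa^{e}\leq(A+N\alpha)^{\nu}\kappa^{e}=N^{\nu}\,\Theta\kappa^{e}\,(1+o(1)).
\]
Inequality (c), applied to $A_{N}$, $\alpha$ and $\kappa$ with $k=\nu$, reads
\[
\tbinom{d}{\nu}\,(A_{N}^{e}\Theta)(A_{N}^{\nu}\kappa^{e})\geq(A_{N}^{d})(\Theta\kappa^{e}).
\]
Combining the three estimates gives $A_{N}^{e}\Theta\geq P-o(1)$.
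\hfill$\Box$

\medskip

The next proof follows Section 4 of \cite{BDPP}.

\begin{lemma}\label{lem:orth}
Let $\eta$ be $\alpha$-big. Then $D\cdot A^{e-1}\Theta\to0$ along every maximizing sequence.
\end{lemma}

{\bf Proof. }Choose a K\"ahler class $K$ with $K\pm\eta$ nef. For a decomposition (\ref{dec}), consider the nef classes
\[
B_{1}=\sigma^{\ast}(\eta+K+N\alpha),\qquad B_{2}=A+\sigma^{\ast}K .
\]
We have $B_{1}-B_{2}=D$. By (\ref{mono}), every product of $\Theta$ with $e$ factors chosen from $A$, $B_{1}$, $B_{2}$ lies between $0$ and $2^{e}K^{e}\Theta$.

Let $0<t\leq1$. A decomposition of $A+tD$ gives one of $\eta$ with the same nef part, so $w(\eta)\geq w(A+tD)$. Since $A+tD=(A+tB_{1})-tB_{2}$, Lemma \ref{lem:morse} yields
\[
w(\eta)\geq(A+tB_{1})^{e}\Theta-et\,(A+tB_{1})^{e-1}B_{2}\Theta\geq A^{e}\Theta+et\,D\cdot A^{e-1}\Theta-Ct^{2}.
\]
Here $C$ does not depend on the decomposition. Along a maximizing sequence we get $\limsup D\cdot A^{e-1}\Theta\leq Ct/e$ for every $t$. As $D\cdot A^{e-1}\Theta\geq0$, the lemma follows.
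\hfill$\Box$

\begin{proposition}\label{prop:big}
Suppose $\eta\in H^{1,1}(M,\mathbb{R})$ satisfies (\ref{crit}). Let $Y\to M$ be horizontal with $e=e(Y)\geq1$, let $\kappa$ be a K\"ahler class on $Y$, and let $t>0$. Then $\eta_{t}=\eta+t\kappa$ is $\alpha$-big on $Y$. Moreover, $D\cdot\kappa^{e-1}\Theta\to0$ along every maximizing sequence for $\eta_{t}$.
\end{proposition}

{\bf Proof. }Let $t_{0}$ be the infimum of the $t$ for which $\eta_{t}$ is $\alpha$-big. Suppose $t_{0}>0$, and take $t\in(t_{0},t_{0}+1]$. Consider a maximizing sequence for $\eta_{t}$. Condition (\ref{crit}) applies on each modification of $Y$, and extends to nef classes by continuity. So $\eta\cdot A^{e-1}\Theta\geq0$, and by (\ref{KT}),
\[
A^{e}\Theta+D\cdot A^{e-1}\Theta=\eta_{t}\cdot A^{e-1}\Theta\geq t\,\kappa\cdot A^{e-1}\Theta\geq t\,(\kappa^{e}\Theta)^{1/e}(A^{e}\Theta)^{1-1/e}.
\]
Since $w(\eta_{t})>0$, Lemma \ref{lem:orth} gives
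\[
w(\eta_{t})\geq t_{0}^{e}\,\kappa^{e}\Theta=:2b>0 .
\]
Choose a decomposition of $\eta_{t}$ with $A^{e}\Theta\geq b$. We have $\kappa\cdot A^{e-1}\Theta\leq C$, with $C$ independent of the decomposition and of $t\leq t_{0}+1$. Put $\epsilon=b/(2eC)$. By Lemma \ref{lem:morse}, $A-\epsilon\kappa$ is $\alpha$-big, and hence so is $\eta_{t-\epsilon}$. For $t<t_{0}+\epsilon$ this is a contradiction. The first assertion is thus proved, for all $Y$. By (\ref{mono}) it implies
\begin{equation}\label{mixed}
\eta\cdot A_{1}\cdots A_{e(Y')-1}\,\Theta\geq0
\end{equation}
for all horizontal $Y'$ with $e(Y')\geq1$ and all nef classes $A_{i}$ on $Y'$.

Now fix $t>0$ and a maximizing sequence for $\eta_{t}$. Put
\[
a_{j}=D\cdot\kappa^{j}A^{e-1-j}\Theta\geq0,\qquad0\leq j\leq e-1 .
\]
Lemma \ref{lem:orth} says that $a_{0}\to0$. For $j\leq e-2$, let $P_{j}=\kappa^{j}A^{e-2-j}\Theta$. By (\ref{KT}), $A^{2}\cdot P_{j}$ is eventually bounded below by a positive constant. So (\ref{hodge}) gives $D^{2}\cdot P_{j}\leq Ca_{j}^{2}$.

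Vertical components of $D$ do not contribute to $\eta\cdot D\cdot P_{j}$. Applying (\ref{mixed}) on resolutions of the horizontal components, we get $\eta\cdot D\cdot P_{j}\geq0$. Therefore
\[
t\,a_{j+1}\leq\eta_{t}\cdot D\cdot P_{j}=a_{j}+D^{2}\cdot P_{j}\leq a_{j}+Ca_{j}^{2}.
\]
By induction, $a_{e-1}\to0$.
\hfill$\Box$

\begin{lemma}\label{lem:lelong}
Suppose $\eta$ satisfies (\ref{crit}). Let $W\subsetneq M$ be an irreducible horizontal analytic set, and let $\delta,c>0$. Then for some $N\geq0$ the class $\eta+\delta\omega+N\alpha$ contains a closed positive current whose generic Lelong number along $W$ is less than $c$.
\end{lemma}

{\bf Proof. }Choose a modification $p:Y\to M$ and a prime divisor $B\subset Y$ with $p(B)=W$. Fix a K\"ahler class $\kappa$ on $Y$. Since $B$ is horizontal, $B\cdot\kappa^{m-1}\Theta>0$.

Let $t>0$. By Proposition \ref{prop:big}, there is a decomposition $\sigma^{\ast}(\eta+t\kappa+N\alpha)=A+D$ such that the coefficient of $B$ in $\sigma_{\ast}D$ is less than $c/2$. There is an effective $\sigma$-exceptional $\mathbb{R}$-divisor $D'$ for which $A+t\sigma^{\ast}\kappa-D'$ is a K\"ahler class. Add $[D]$ to a K\"ahler form in this class and push forward by $\sigma$. This gives a closed positive current $S$ on $Y$, in the class $\eta+2t\kappa+N\alpha$, whose generic Lelong number along $B$ is less than $c/2$.

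Put $T=p_{\ast}S$, which lies in the class $\eta+2t\,p_{\ast}\kappa+N\alpha$. The difference $p^{\ast}T-S$ is a $p$-exceptional $\mathbb{R}$-divisor with class $2t(p^{\ast}p_{\ast}\kappa-\kappa)$. The classes of the exceptional prime divisors are linearly independent, so this difference equals $2tD_{0}$ for a divisor $D_{0}$ depending only on $p$ and $\kappa$. Hence, for small $t$, the generic Lelong number of $p^{\ast}T$ along $B$ is less than $c$. Lelong numbers do not decrease under pull-back, so the same bound holds for $T$ along $W$. For small $t$ the class $\delta\omega-2t\,p_{\ast}\kappa$ is K\"ahler, and we add a K\"ahler form in it to $T$.
\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm3}. }Suppose $\eta$ is nef over $\alpha$. The image of a horizontal map $f$ lies in no vertical set, so the currents in the definition can be pulled back by $f$. Thus $f^{\ast}(\eta+\delta\omega+N\alpha)$ is pseudoeffective. Using (\ref{mono}) and letting $\delta\to0$, we obtain (\ref{crit}).

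Conversely, assume (\ref{crit}). Fix $\delta>0$, and choose $c>0$ with $C_{0}c<\delta$, where $C_{0}$ is the constant in (d) for $(M,\omega)$. Let $\mathscr{T}$ be the set of closed positive currents in the classes $\eta+\delta'\omega+N\alpha$ with $0<\delta'<\delta$ and $N\geq0$. It is nonempty by Proposition \ref{prop:big}.

Given $T_{1},T_{2}\in\mathscr{T}$, we can add K\"ahler forms to them so that they lie in one class of this type. Taking the maximum of their potentials gives $T_{3}\in\mathscr{T}$ with $E_{c}(T_{3})\subset E_{c}(T_{1})\cap E_{c}(T_{2})$. Decreasing sequences of analytic subsets of $M$ are stationary. So there is $T\in\mathscr{T}$ with $E_{c}(T)\subset E_{c}(T')$ for all $T'\in\mathscr{T}$. By Lemma \ref{lem:lelong}, $E_{c}(T)$ has no horizontal component.

Let $T$ lie in the class $\eta+\delta'\omega+N\alpha$. By (d), the current $T_{c}+(2\delta-\delta')\omega$ is a K\"ahler current in $\eta+2\delta\omega+N\alpha$, and it is smooth outside the vertical set $E_{c}(T)$. By the last part of (d), this class contains a K\"ahler current with analytic singularities contained in $E_{c}(T)$. Since $\delta$ is arbitrary, $\eta$ is nef over $\alpha$.
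\hfill$\Box$

\medskip

Theorem \ref{thm3} applies equally to any horizontal $Y$ in place of $M$. When $e(Y)=0$, every proper analytic subset is vertical and every class is nef over $\alpha$. In particular, nefness over $\alpha$ is preserved by horizontal pull-back.

\begin{corollary}\label{cor:prod}
Let $\eta$ be nef over $\alpha$ on a horizontal manifold $Y$. For every K\"ahler class $\kappa$ and every $\delta>0$, there are a modification $\sigma$ and a nef class $A$ such that
\[
\sigma^{\ast}(\eta+\delta\kappa)^{j}\cdot\Theta=A^{j}\cdot\Theta\qquad\text{for all }j\geq0 .
\]
In particular $\eta^{j}B^{e(Y)-j}\Theta\geq0$ for every nef class $B$ and $0\leq j\leq e(Y)$.
\end{corollary}

{\bf Proof. }Resolve the singularities of a K\"ahler current in $\eta+\delta\kappa+N\alpha$ with analytic singularities along a vertical set. We get $\sigma^{\ast}(\eta+\delta\kappa+N\alpha)=A+D$, where $D$ is vertical and $A$ is the class of a positive current with bounded potentials. Then $A$ is nef, and $D\cdot\Theta=\alpha\cdot\Theta=0$. The last assertion follows by letting $\delta\to0$.
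\hfill$\Box$

\section{Numerical flatness and applications}

{\bf Proof of Theorem \ref{thm2}. }(1) Let $g:Y'\to Y$ be horizontal with $e(Y')\geq1$. Then $g^{\ast}Q$ is a Higgs quotient of $(f\circ g)^{\ast}(E,\phi)$, which is semi-stable by Theorem \ref{thm1}(3). This is condition (\ref{crit}) for the class in question, and Theorem \ref{thm3} applies.

(2) If the conditions of Theorem \ref{thm1} hold and $\phi=0$, apply (1) to the quotient $\pi^{\ast}E\to\mathcal{O}_{\PP(E)}(1)$. This shows that $\xi$ is nef over $\alpha$.

Conversely, suppose $\xi$ is nef over $\alpha$. Let $\mathcal{Q}$ be a torsion-free quotient of $E$ of rank $\rho\geq1$. Choose a modification $\sigma$ such that $Q=\sigma^{\ast}\mathcal{Q}/\text{torsion}$ is locally free. The natural map $\PP(Q)\to\PP(E)$ is horizontal, and Corollary \ref{cor:prod} on $\PP(Q)$ gives
\[
0\leq\xi^{\rho}\,\omega^{m-1}\Theta=\Big(c_{1}(\mathcal{Q})-\frac{\rho}{r}c_{1}(E)\Big)\cdot\omega^{m-1}\Theta .
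\]
So $E$ is $\Theta\omega^{m-1}$-semi-stable. Let $\mathsf{s}_{j}=\pi_{\ast}(\xi^{r-1+j})$ be the Segre classes of the normalized bundle. Then $\mathsf{s}_{0}=1$, $\mathsf{s}_{1}=0$ and $\mathsf{s}_{2}=-\Delta(E)/2r$. If $m\geq2$, Corollary \ref{cor:prod} gives $\mathsf{s}_{2}\cdot\omega^{m-2}\Theta\geq0$. Together with (\ref{Bog}), this proves Theorem \ref{thm1}(1).

It remains to prove (\ref{chern}). Fix a K\"ahler class $\kappa$ on $\PP(E)$. For $\delta\geq0$ and $0\leq j\leq m$, put
\[
b_{j}(\delta)=(\xi+2\delta\kappa)^{r-1+j}\,(\omega+\delta\kappa)^{m-j}\,\Theta .
\]
For $\delta>0$, Corollary \ref{cor:prod} expresses these numbers through the nef classes $A+\delta\sigma^{\ast}\kappa$ and $\sigma^{\ast}(\omega+\delta\kappa)$. So they are positive and log-concave in $j$, and
\[
b_{j}(\delta)\leq b_{0}(\delta)\,\big(b_{1}(\delta)/b_{0}(\delta)\big)^{j}.
\]
Since $b_{0}(0)=\omega^{m}\Theta>0$ and $b_{1}(0)=0$, we conclude that $\mathsf{s}_{j}\cdot\omega^{m-j}\Theta=b_{j}(0)=0$ for $1\leq j\leq m$.

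By Corollary \ref{cor:prod} again, $\mathsf{s}_{j}\cdot\Theta$ is a limit of direct images of products of K\"ahler classes. These are classes of closed positive currents on $M$, and we have just shown that their masses tend to zero. Hence $\mathsf{s}_{j}\cdot\Theta=0$ for $1\leq j\leq m$. For $j>m$ this holds for degree reasons. The components of positive degree of $\ch(E)e^{-c_{1}(E)/r}$ are polynomials without constant term in $\mathsf{s}_{1},\mathsf{s}_{2},\dots$, and (\ref{chern}) follows.
\hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{cor1}. }For large $C$ the class $\kappa=\xi+C\omega$ is K\"ahler on $\PP(E)$, and $\xi+\delta\kappa=(1+\delta)\xi+C\delta\omega$. So, by Theorem \ref{thm2}, for every $\delta>0$ there is $N$ such that $\zeta=\xi+\delta\omega+N\alpha$ contains a K\"ahler current with analytic singularities along a vertical set $V'$. Put $V=\pi(V')$, which is vertical.

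(1) Let $C'\to C$ be a finite cover, and let $L$ be a quotient line bundle of the pull-back of $E$ to $C'$. The induced map $C'\to\PP(E)$ does not have image in $V'$, so $\zeta\cdot C'\geq0$. The slope $\mu_{\min}(g^{\ast}E)$ is the infimum of $\deg L/\deg(C'\to C)$ over all such pairs (see \cite{Mi}). This gives the inequality.

(2) Write the K\"ahler current as $\theta+\sqrt{-1}\partial\bar\partial u$ with $\theta$ smooth. Then $u$ is smooth outside $V'$ and tends to $-\infty$ along $V'$. Choose a smooth convex function $\chi$ with $\chi(x)=x$ for $x\geq1$ and $\chi$ constant for $x\leq0$. The functions $u_{k}=\chi(u+k)$ are smooth on $\PP(E)$, and
\[
\theta+\sqrt{-1}\partial\bar\partial u_{k}\geq(1-\chi'(u+k))\,\theta .
\]
Since $T$ is positive and $\partial\bar\partial$-closed, $\zeta\cdot T\geq-C\,\|T\|(\{u\leq1-k\})$, with $C$ independent of $k$. The right side tends to $-C\|T\|(V')=0$. As $\alpha\cdot T=0$, we obtain $\xi\cdot T\geq-\delta\,\omega\cdot T$ for every $\delta>0$.
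\hfill$\Box$

\medskip

{\bf Proof of Corollary \ref{cor2}. }Suppose a bundle is semi-stable with respect to $\omega+N\alpha$ for arbitrarily large $N$. Dividing the slope inequalities by $N^{\nu}$ shows that it is $\Theta\omega^{m-1}$-semi-stable. If $c_{1}(M)=0$, every K\"ahler class contains a Ricci-flat metric \cite{Y}, so this applies to $T_{M}$ and to $\Omega^{1}_{M}$. Since $\Delta(\Omega^{1}_{M})=2n\,c_{2}(M)$, part (1) follows from Theorem \ref{thm2}.

For (2), let $\dim M=2k$. We have $q(\omega+N\alpha)=q(\omega)+2Nq(\omega,\alpha)$ with $q(\omega,\alpha)>0$. By Fujiki's relation \cite{Fu}, $(\omega+N\alpha)^{2k}$ is a positive multiple of $q(\omega+N\alpha)^{k}$. Hence $\nu=m=k$. If $k\geq2$, modularity shows that $\Delta(E)\cdot(\omega+N\alpha)^{2k-2}$ has degree at most $k-1$ in $N$. Its coefficient of $N^{k}$ is a positive multiple of $\Delta(E)\cdot\Theta\,\omega^{k-2}$, so this number vanishes. Thus condition (1) of Theorem \ref{thm1} holds for every $k\geq1$. The tangent bundle is modular by \cite{Fu}.
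\hfill$\Box$

\end{document}
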